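# Exact linear response in one-dimensional metals at fixed coupling and polynomially slow switching

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gapless chain is driven by the potential $g(\eta t)\,\theta\mu(\theta x)$. For weakly interacting fermions, Porta, Scola and Singh proved that Kubo's formula is asymptotically exact if $\theta/\eta$ is bounded and the coupling is below a threshold depending on $\theta/\eta$ and $\mu$. We remove this dependence and let $\theta/\eta$ grow like a power of $1/\theta$. The best previous range, for free fermions, was logarithmic. The result follows from a non-perturbative theorem: linear response is exact in any charge-conserving chain whose ground-state density two-point function has Luttinger form. The theorem also covers the weakly repulsive Hubbard chain.

## 1. Introduction

### 1.1 The problem

Let $\mathcal H=\sum_{x\in\mathbb Z}\mathsf h_x$ be a translation-invariant, finite-range Hamiltonian for a chain of finite-dimensional spins or of fermions. For fermions, all observables are even. Assume that each $\mathsf h_x$ commutes with a charge $\sum_y q_y$, where $q_y$ is on-site. The current is $j_x=i[\mathcal H,\sum_{y>x}q_y]$.

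Start in equilibrium at $t=-\infty$ and evolve with
$$\mathcal H+g(\eta t)\,\theta\sum_x\mu(\theta x)q_x,\qquad t\le0 .$$
Put $a=\theta/\eta$. Let $\chi_0(x)$ and $\chi_1(x)$ be $\theta^{-1}$ times the change in the expectations of $q_x$ and $j_x$ at $t=0$. Let $\chi^{\rm lin}_\nu$ be their parts linear in $\mu$, given by Kubo's formula. The time-integrated perturbation is not small, so it is not evident that $\chi_\nu-\chi_\nu^{\rm lin}\to0$.

### 1.2 Previous results

The strongest results we know of take $g(t)=e^t$. They send the length $L$, and then the inverse temperature $\beta$, to infinity.

- Porta and Singh [PS] proved $\chi_\nu-\chi_\nu^{\rm lin}\to0$ for **free** fermions when $a\lesssim|\log\eta|$.
- Porta, Scola and Singh [PSS, Theorem 2.6] treated **interacting** fermions with non-degenerate Fermi points and an elastic scattering condition. For $\hat\mu\in C_c^\infty$, bounded $a$ and coupling $|\lambda|<\bar\lambda$, their error is $O(\eta^\gamma)+O(\eta^{-3}\beta^{-1})$. The threshold $\bar\lambda$ decreases like $A^{-cA^4}$, where $A=a\|\hat\mu\|_1$ [PSS, Remark 2.7(ii)].

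Thus, for a fixed interacting model, only drives of limited strength were covered, and the adiabatic limit $a\to\infty$ was not available. Spin-degenerate models were excluded. The results of [BDF, HLW] concern gapped systems.

### 1.3 New results

Let $\omega$ be a translation-invariant ground state, with GNS vector $\Omega$ and GNS Hamiltonian $H_\omega\ge0$. Shift $q_x$ so that $\omega(q_x)=0$. Define the spectral measure $S$ on $[0,\infty)\times(-\pi,\pi]$ and the Kubo function $G$ by
$$\omega(q_0\,q_x(t))=\int e^{i(te-kx)}dS(e,k),\qquad G(\eta,k)=i\int_0^\infty e^{-\eta t}\sum_xe^{-ikx}\omega([q_x(t),q_0])\,dt .$$
We make two hypotheses, both on this two-point function.

**(K)** There are distinct nonzero reals $u_1,\dots,u_N$, reals $c_\alpha$, and a bounded nondecreasing function $\delta$ with $\delta(0+)=0$, such that for small $\eta>0$ and small $|k|$,
$$\Big|G(\eta,k)-\sum_{\alpha}\frac{c_\alpha k}{u_\alpha k-i\eta}\Big|\le\delta(\eta+|k|).$$

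**(Z)** $S(\{0\}\times(-k_0,k_0))=0$ for some $k_0>0$.

Write $\langle x\rangle=1+|x|$. Real functions $\mu,g$ are *admissible* if there are $c>0$ and constants $C_m$ such that, for all $l,m\ge0$ and $t\le0$,
$$|\mu^{(l)}(x)|\le C_m^{l+1}l!^{3/2}\langle x\rangle^{-m},\qquad |g^{(l)}(t)|\le C_0^{l+1}l!^{3/2}\langle t\rangle^{-l}e^{ct}.$$
This includes $\hat\mu\in C_c^\infty$ and $g=e^t$. It also includes Gaussian profiles, Gevrey bump profiles, and Gevrey switchings of finite duration.

**Theorem 1.** *Assume (K) and (Z). There are $p,\kappa>0$, depending only on $N$, such that for all admissible $\mu,g$, all $0<\eta\le\theta\le1$ and $\nu=0,1$,*
$$\sup_{x}|\chi_\nu(x)-\chi_\nu^{\rm lin}(x)|\le C_*\,(\theta/\eta)^p\,\big(\theta+\delta(\sqrt\theta)\big)^\kappa .$$
*The constant $C_*$ depends only on $\mathcal H,q_0,\mu,g$ and the data in (K) and (Z).*

There is no smallness assumption on the interaction or on $\mu$. For Gibbs states on a ring of length $L$, with periodized potential, put
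$$\mathcal E(\theta,\eta)=\sup_{\nu,x}\ \limsup_{\beta\to\infty}\ \limsup_{L\to\infty}\big|\chi_\nu^{\beta,L}(x)-\chi_\nu^{\beta,L,\rm lin}(x)\big| .$$

**Corollary 2.** *Consider any model of [PSS], under their Assumption 2.1. There is $\lambda_0>0$, independent of $a,\mu,g$, with the following property. For $|\lambda|<\lambda_0$ there are $\delta_0,\kappa>0$ such that, for all admissible $\mu,g$,*
$$\mathcal E(\theta,\eta)=O(\theta^\kappa)\qquad\text{uniformly for }\ \theta^{1+\delta_0}\le\eta\le\theta .$$
*Suppose also that $g=e^t$, $\hat\mu\in C_c^\infty$, and $a\to\infty$ within this range. Then the full zero-temperature responses satisfy $\chi_0(x)+\varkappa\mu(\theta x)\to0$ and $\chi_1(x)\to0$, uniformly in $x$, where $\varkappa=\sum_\alpha c_\alpha/u_\alpha$.*

**Corollary 3.** *Consider the extended Hubbard chain*
$$\mathcal H=-\tfrac12\sum_{x}\sum_{s=\uparrow,\downarrow}(a^*_{x,s}a_{x+1,s}+{\rm h.c.})+\bar\mu\sum_xq_x+\lambda\sum_{x,y}v(x-y)q_xq_y ,$$
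*where $q_x$ is the particle number, $0<|\bar\mu|<1$, and $v$ is even and of finite range with $\hat v(2\arccos\bar\mu)>0$. For small $\lambda\ge0$ there is a function $a_*(\theta)\to\infty$ such that, for all admissible $\mu,g$, we have $\mathcal E(\theta,\eta)\to0$ as $\theta\to0$, uniformly for $1\le a\le a_*(\theta)$.*

Rescaling $\mu$ replaces the condition $a\ge1$ by $a\ge a_0$ for any fixed $a_0>0$. Our exponents are small and not optimized. We do not give an explicit finite-temperature error, and we do not reach arbitrarily slow switching. The only renormalization-group inputs are equilibrium two-point estimates, quoted in Section 7.

### 1.4 Method

Hypothesis (K) says that the current satisfies a wave equation when applied to $\Omega$. Section 3 deduces that commutators of currents, applied to $\Omega$, are translation invariant. Section 4 transfers such relations from $\Omega$ to excited states. Section 6 then solves the Schrödinger equation approximately by a circuit of bounded depth, which keeps the growth of errors polynomial in time.

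Several ideas have classical origins.

- That a free two-point function forces a free field is the Jost–Schroer theorem [SW], extended to massless fields by Pohlmeyer [Po].
- Section 4 is a quantitative lattice form of the Reeh–Schlieder theorem [SW].
- The dimension counting in Section 3 is in the spirit of the Lüscher–Mack theorem.
- Scalar density commutators go back to Tomonaga [To].
- Lemma 5 uses the gauge twist of Bloch and of Lieb, Schultz and Mattis [LSM].
- Section 5 uses the standard energy estimate for time-dependent forms [Ki].

## 2. Preliminaries

Exponents $C$ (large) and $\kappa$ (small) depend only on $N$ and may change from line to line. The constant $C_0$ and the constants in $\lesssim$ and $O(\cdot)$ may depend on everything that $C_*$ depends on. By adding terms with $c_\alpha=0$, we may assume $n:=N-1\ge1$.

### 2.1 The spectral measure

Define $S_\theta(B)=\theta^{-2}S(\theta B)$ and
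$$\mathsf d(e,k)=\min\big(1,\min_\alpha|e-u_\alpha k|\big),\qquad \epsilon(\theta)^2=\theta^2+\int\frac{\mathsf d^2}{1+k^4}\,dS_\theta .$$
A change of variables gives
$$\epsilon(\theta/r)\le\max(r,1/r)^2\,\epsilon(\theta).\tag{2.1}$$

**Lemma 4.** *We have $S_\theta(|k|\le R)\lesssim R^2$ for all $R>0$, and $\epsilon(\theta)\lesssim(\theta+\delta(\sqrt\theta))^\kappa$.*

*Proof.* Let $\Sigma$ be $S$ minus its image under $(e,k)\mapsto(-e,-k)$. Then $e\,d\Sigma\ge0$, and $G(\eta,k)\,dk/2\pi$ is the $k$-marginal of $(e-i\eta)^{-1}d\Sigma$.

The $k$-marginal of $e\,d\Sigma$ is a nonnegative trigonometric polynomial times $dk$. The polynomial vanishes at $k=0$ by charge conservation, so it is $O(k^2)$. Also, $\operatorname{Re}G$ is bounded near the origin by (K). Letting $\eta\to0$ and using (Z), we obtain for small $r$
$$\int_{|k|\le r}e\,dS\lesssim r^3,\qquad\int_{|k|\le r}e^{-1}dS\lesssim r.\tag{2.2}$$
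Cauchy–Schwarz gives $S(|k|\le r)\lesssim r^2$. For other $r$ this bound is trivial. This proves the first claim.

For $|k|\le r$, partial fractions give coefficients $b_j(k)=O(1)$ with
$$F_k(e):=\frac{e\prod_\alpha(e-u_\alpha k)^2}{\prod_{j=1}^{N+1}(e^2+j^2r^2)}=\sum_{j=1}^{N+1}\operatorname{Re}\frac{b_j(k)}{e-ijr}.$$
Since $F_k\,d\Sigma\ge0$ and $F_k(u_\alpha k)=0$, hypothesis (K) yields $\int_{|k|\le r}F_k\,dS\lesssim r\,\delta((N+2)r)$.

Take $r=R\theta$ with $R\ge2$, and rescale. By the first claim and (2.2), the region $|k|>R$ contributes $O(R^{-2})$ to $\epsilon(\theta)^2$, and so does the region $|k|\le R$, $e\notin[R^{-3},R^5]$. On the remaining region the rescaled $F_k$ is $\gtrsim R^{-C}\mathsf d^{2N}$. Hölder's inequality gives
$$\epsilon(\theta)^2\lesssim\theta^2+R^{-2}+R^C\delta((N+2)R\theta)^{1/N}.$$
Choose $R$ to be a small negative power of $\theta+\delta(\sqrt\theta)$. ∎

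In the rest of Sections 2–4, $\epsilon\ge\epsilon(\theta)$ is sufficiently small and $\ell=\log(1/\epsilon)$. Multiplicative constants are often absorbed into powers of $\ell$.

### 2.2 Fields and energy bounds

Place site $x$ at $\theta x$. Put $H=H_\omega/\theta$, $K=1+H$ and $\tau_t(A)=e^{iHt}Ae^{-iHt}$. Define the bounded operators
$$\rho_0(h)=\sum_xh(\theta x)q_x,\qquad J_0(h)=\theta^{-1}\sum_xj_x\int_{\theta x}^{\theta(x+1)}h,\qquad J(f)=\int\tau_t\big(J_0(f(t,\cdot))\big)dt,$$
and define $\rho(f)$ likewise. The following identities are exact:
$$i[H,\rho_0(h)]=J_0(h'),\qquad J(\partial_xf)=-\rho(\partial_tf),\qquad i[H,J(f)]=-J(\partial_tf).$$
Put $\|f\|_{1,2}=\int\|f(t,\cdot)\|_2\,dt$ and $[f]_E=\sum_{l\le2}E^{-l}\|\partial_t^lf\|_{1,2}$.

**Lemma 5.** *We have $\omega(j_x)=0$, and for every $E>0$,*
$$\|(H+E)^{-1/2}J_0(h)(H+E)^{-1/2}\|\lesssim E^{-1/2}\|h\|_2,\tag{2.3}$$
$$\|J(f)(H+E)^{-1/2}\|\lesssim\|f\|_{1,2}+E^{-1}\|\partial_tf\|_{1,2},\tag{2.4}$$
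$$\|J(f_1)J(f_2)\Omega\|\lesssim E\,[f_1]_E\,[f_2]_E.\tag{2.5}$$

*Proof.* Let $w$ be real. By charge conservation, conjugating $\mathsf h_x$ by $e^{i\rho_0(w)}$ is the same as conjugating it by $\exp(i\sum_{y}(w(\theta y)-w(\theta x))q_y)$, where $y$ runs over the support of $\mathsf h_x$. Taylor expansion gives, with a remainder bounded in norm,
$$0\le e^{i\rho_0(w)}He^{-i\rho_0(w)}=H-J_0(w')+O(\|w'\|_2^2).\tag{2.6}$$
Hence $J_0(h)\le H+C_0\|h\|_2^2$ for real, compactly supported $h$ of mean zero.

Next use the gauge function equal to $\pm m^{-1/2}x$ on the sites $0\le x\le m$ and zero elsewhere. Its jump affects boundedly many terms, so $\pm m^{-1/2}\sum_{0\le x<m}j_x\le H_\omega+C_0$. Thus $m^{-1}\sum_{0\le x<m}j_x\to0$ as a form, and in particular $\omega(j_x)=0$. Subtracting from $h$ a multiple of $1_{[0,\theta m]}$ and letting $m\to\infty$ removes the mean-zero condition. Replacing $h$ by $\pm\sqrt E\,h/\|h\|_2$ gives (2.3).

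Let $\pi_i=1(2^iE\le H+E<2^{i+1}E)$ and $E'=2^{\max(i,j)}E$. By (2.3),
$$\|\pi_iJ(f)\pi_j\|\lesssim E'^{1/2}\|f\|_{1,2}.$$
If $|i-j|\ge2$, the two spectral intervals are separated by at least $E'/2$, so
$$\|\pi_iJ(f)\pi_j\|\le 2E'^{-1}\|\pi_i[H,J(f)]\pi_j\|\lesssim E'^{-1/2}\|\partial_tf\|_{1,2}.$$
Multiply by $(2^jE)^{-1/2}$. Use orthogonality for $|i-j|\le1$ and sum the other blocks. This proves (2.4).

Finally, (2.4) gives $\|(H+E)J(f_2)\Omega\|\lesssim E^{3/2}[f_2]_E$, and (2.5) follows. ∎

### 2.3 Test functions

For $\Lambda\ge2$, let $\mathcal T(\Lambda)$ be the set of functions of one or two variables that are supported where all coordinates lie in $[-\Lambda,\Lambda]$ and satisfy
$$|\partial^lf|\le\Lambda^{|l|+1}|l|!^{3/2}\quad\text{for all }l.$$
Sums, products, derivatives, cut-off primitives, and translations or dilations of size polynomial in $\Lambda$ map $\mathcal T(\Lambda)$ into $\mathcal T(\Lambda^C)$.

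All cutoffs and partitions of unity are of Gevrey order $3/2$. Fix $\zeta$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and put $\zeta_R=\zeta(\cdot/R)$. Fix $\sigma_1\ge0$ supported in $[-1,1]$ with integral $1$, and put $\sigma_r=r^{-1}\sigma_1(\cdot/r)$.

For $f_i\in\mathcal T(\Lambda)$ we have
$$\|K^pJ(f_1)\cdots J(f_m)\Omega\|\le\big(C_0\Lambda^3(m+p)^{3/4}\big)^m\big(4\Lambda(m+p)^{3/2}\big)^p.\tag{2.7}$$
To see this, take $E=4\Lambda(m+p)^{3/2}$ and $j<m+p$, and write
$$(H+E)^jJ(f)=\sum_l\tbinom jlJ((i\partial_t)^lf)(H+E)^{j-l}.$$
Since $\binom jl\,l!^{3/2}\le j^{3l/2}$, estimate (2.4) gives $\|(H+E)^jJ(f)(H+E)^{-j-1}\|\lesssim\Lambda^{5/2}E^{-1/2}$. Multiplying these bounds proves (2.7).

We also need that small polynomial vectors stay small. Let $\Lambda\ge\ell$. Let $\xi$ be a linear combination of vectors $J(f_1)\cdots J(f_m)\Omega$ with $m\le\Lambda$ and $f_i\in\mathcal T(\Lambda)$, whose coefficients have absolute sum at most $\Lambda^\Lambda$. Then
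$$\|J(f)\xi\|\le\Lambda^C(\|\xi\|+\epsilon)\qquad\text{for }f\in\mathcal T(\Lambda).\tag{2.8}$$
Indeed, $\|K\xi\|\le E\|\xi\|+E^{1-p}\|K^p\xi\|$. With $p=\lceil\Lambda\rceil+1$ and $E$ a large power of $\Lambda$, the last term is at most $\epsilon$ by (2.7).

### 2.4 Locality

We use the Lieb–Robinson bound [LR, NSY] in the following form. There is $c_0$ such that, for $|t|\le r$, the operator $\tau_t(j_x)$ is within $O(e^{-r/\theta})$ of an observable supported within rescaled distance $c_0r$ of $\theta x$. Hence, if $f$ is supported in $[-r,r]\times I$, then $J(f)$ is supported in the $c_0r$-neighbourhood of $I$, up to an error of this type. Commutators of operators in a strip around another time are treated by time translation.

Whenever we use this, $r\ge\theta^{1/4}$, while all operator norms and numbers of terms are at most $\exp(O(\log^2\theta))$. The total error is therefore smaller than any power of $\theta$, and $\theta\le\epsilon$. We omit these errors when we say that operators are supported in a set or commute.

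### 2.5 One field applied to the ground state

Define the *data* $\phi=(\phi_\alpha)$ of an operator by
$$J(f):\ \ \phi_\alpha(y)=u_\alpha\int f(t,y+u_\alpha t)\,dt,\qquad\qquad\tau_t(\rho_0(h)):\ \ \phi_\alpha(y)=h(y+u_\alpha t).$$
With $\hat h(k)=\int e^{-ikx}h\,dx$, put
$$\mathfrak m(\phi)=\max_\alpha\ \sup_{u_\alpha k>0}|k|^{1/2}(1+|k|)\,|\hat\phi_\alpha(k)|.$$
Let $\|\cdot\|_*$ be a fixed Schwartz norm of sufficiently high order.

**Lemma 6.** *There is a linear map $\Xi$ from data to vectors, with $\|\Xi(\phi)\|\lesssim\mathfrak m(\phi)$, such that*
$$\|X\Omega-\Xi(\phi)\|\lesssim M\epsilon^{1/5}.$$
*Here $\phi$ is the data of $X$, and either $X=J(f)$, $M=\|f\|_*$, or $X=\tau_t(\rho_0(h))$, $M=\langle t\rangle\|h\|_*$.*

*Proof.* The measure $S_\theta$ is the joint spectral measure of $H$ and the rescaled momentum $\mathsf p$ in the vector $\xi_0=\theta^{-1}q_0\Omega$. Given $(e,k)$, let $\alpha$ be the first index minimizing $|e-u_\alpha k|$. Put $F_\phi(e,k)=\hat\phi_\alpha(k)$ if $u_\alpha k>0$, and $F_\phi(e,k)=0$ otherwise. Define $\Xi(\phi)=F_\phi(H,\mathsf p)\xi_0$. The bound on $\Xi$ follows from Lemma 4 by dyadic summation in $k$.

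Split the test function with the Fourier multiplier $\zeta(k/r)$, where $r<1$. By (2.4) and Lemma 4, the low part contributes $O(Mr^{1/2})$ to both $X\Omega$ and $\Xi(\phi)$.

For the high part, the continuity equation and Poisson summation give $X\Omega=\sum_{m\in\mathbb Z}F(H,\mathsf p+2\pi m/\theta)\xi_0$, where
$$F=(1-\zeta(k/r))\,\frac ek\iint e^{i(te-kx)}f\,dt\,dx\qquad\text{or}\qquad F=(1-\zeta(k/r))\,e^{ite}\hat h(k).$$
In both cases $|F|+|\partial_eF|\lesssim Mr^{-1}(1+k^2)^{-1}$. The terms $m\ne0$ therefore contribute $O(M\theta/r)$.

On the line $e=u_\alpha k$, the function $F$ equals $\hat\phi_\alpha$ of the high part. If the minimizing index has $u_\alpha k\le0\le e$, and $|k|\ge r$, then $\mathsf d\gtrsim r$. Hence $|F-F_\phi|\lesssim Mr^{-2}\mathsf d/(1+k^2)$ for the high part. The total error is $O(M(r^{1/2}+r^{-2}\epsilon))$. Take $r=\epsilon^{2/5}$. ∎

## 3. Commutators applied to the ground state

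In this section $\Lambda\ge\ell$, and $\xi\approx\xi'$ means $\|\xi-\xi'\|\le\Lambda^C\epsilon^\kappa$. All vectors involved have norm at most $\Lambda^C$, so we may assume that $\Lambda$ is below a small power of $1/\epsilon$. If $\|\xi\|\le\Lambda^Cr^{\kappa}+r^{-C}\epsilon^\kappa$ for all $r\le\Lambda^{-2}$, then $\xi\approx0$, by optimizing $r$.

Put $\partial_\alpha=\partial_t+u_\alpha\partial_x$ and $P=\prod_\alpha\partial_\alpha$. Define the *chiral fields*
$$Y_\alpha(\sigma,h)=J\Big(u_\alpha^{-1}\prod_{\alpha'\ne\alpha}\frac{\partial_{\alpha'}}{u_{\alpha'}-u_\alpha}\big[\sigma(t)h(x-u_\alpha t)\big]\Big).$$
We call $\sigma$ the time profile and $h$ the space profile. The data are $(\int\sigma)h^{(n)}$ in component $\alpha$ and zero in the other components.

The operator $J(Pv)$ has zero data, so $J(Pv)\Omega\approx0$ for $v\in\mathcal T(\Lambda)$. If $\int\sigma=0$, then $Y_\alpha(\sigma,h)=J(Pv)$, where $v$ is a multiple of $h(x-u_\alpha t)\int_{-\infty}^t\sigma$. Finally,
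$$i[H,Y_\alpha(\sigma,h)]=u_\alpha Y_\alpha(\sigma,h')-Y_\alpha(\sigma',h).\tag{3.1}$$

**Lemma 7 (making a hole).** *Given $h\in\mathcal T(\Lambda)$, $x_0\in\mathbb R$ and $\alpha$, there is $\tilde h\in\mathcal T(\Lambda^C)$ with $\operatorname{supp}\tilde h\subset\operatorname{supp}h$ and $\tilde h=0$ on $|x-x_0|\le\Lambda^{-6}$, such that*
$$Y_\alpha(\sigma,h)\Omega\approx Y_\alpha(\tilde\sigma,\tilde h)\Omega$$
*whenever $\sigma,\tilde\sigma\in\mathcal T(\Lambda^C)$ have equal integrals.*

*Proof.* Suppose $u_\alpha>0$. In the other case, reverse the sign in the exponential below. Put $m=\lceil\ell\rceil$, $r=\Lambda^{-6}$ and
$$b(x)=\Big(\frac{1-w}{1-(1-1/m)w}\Big)^m,\qquad w=e^{-i\Lambda^4(x-x_0)}.$$
The fraction has modulus at most $1+5/m$ for $|w|\le1+m^{-2}$. So $|b|\le e^5$ on the strip $|\operatorname{Im}x|\le\Lambda^{-7}$. For complex $|x-x_0|\le3r$ the fraction has modulus at most $1/8$, so $|b|\le\epsilon$ there.

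Set $\tilde h=(1-\zeta_r(\cdot-x_0))\,b\,h$. By Cauchy's estimates, $\tilde h\in\mathcal T(\Lambda^C)$ and $\|bh-\tilde h\|_*\le\Lambda^C\epsilon$.

The function $1-b$ is a power series in $w$ with bounded coefficients and no constant term. So the Fourier transform of $(1-b)h$ at $k>0$ is $\lesssim\sum_{j\ge1}|\hat h(k+j\Lambda^4)|$. Integrating by parts $m+n+4$ times gives $|\hat h(k)|\le\Lambda^C\epsilon|k|^{-n-4}$ for $|k|\ge\Lambda^4$. Hence the data of $Y_\alpha(\sigma_1,h-\tilde h)$ have $\mathfrak m\le\Lambda^C\epsilon$. Apply Lemma 6. ∎

**Proposition 8.** *Let $Y_1,Y_2$ be chiral fields with profiles in $\mathcal T(\Lambda)$. Let $Y_i^z$ be obtained by translating the space profile by $z$, where $|z|\le\Lambda$. Then*
$$[Y_1,Y_2]\Omega\approx[Y_1^z,Y_2^z]\Omega .$$

*Proof.* **Step 1: time profiles do not matter.** We claim that $J(Pv)Y_\alpha(\sigma,h)\Omega\approx0$ for $v,\sigma,h\in\mathcal T(\Lambda)$.

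Cut $v$ into $\Lambda^C$ pieces, each supported within $r=\Lambda^{-7}$ of some point $(t_0,x_0)$. For each piece, use Lemma 7 to replace the field by one with time profile $(\int\sigma)\sigma_r(\cdot-t_0)$ and a hole at $x_0-u_\alpha t_0$. The new field commutes with that piece of $J(Pv)$, and the piece annihilates $\Omega$ up to $\approx$. Estimate (2.8) controls the errors.

It follows that $Y_1Y_2\Omega$ depends on the time profiles only through their integrals, up to $\approx$.

If the two velocities differ, choose both time profiles proportional to $\sigma_1(\cdot-\Lambda^2)$. The fields are then far apart and commute, so both sides of the claim are $\approx0$. It remains to treat a single $\alpha$, with real space profiles $h_1,h_2$.

**Step 2: two vanishing criteria.** Define $B_r(F)$, for $F\in C_c^\infty(\mathbb R^2)$, by linear extension of
$$B_r(h_1\otimes h_2)=[Y_\alpha(\sigma_r,h_1),Y_\alpha(\sigma_r,h_2)].$$
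Put $\mathcal K(F)=B_1(F)\Omega$. A Fourier series multiplied by cutoffs expresses $F$ as a rapidly convergent sum of products. So our estimates extend from products to all $F$. For $F\in\mathcal T(\Lambda)$ we claim:

(i) $\mathcal K(F)\approx0$ if $F(x,y)=0$ for $|x-y|\le1/\Lambda$.

(ii) $\mathcal K(F)\approx0$ if $\partial_x^nF=0$ for $|x-y|\le1$, or if $\partial_y^nF=0$ there.

For (i), Step 1 gives $\mathcal K(F)\approx B_{\Lambda^{-2}}(F)\Omega$, which vanishes by locality.

For (ii), consider the first case. Near the diagonal, $F=\sum_{j<n}x^ja_j(y)$ with $a_j\in\mathcal T(\Lambda^C)$. By (i), we may replace $F$ by $\sum_jx^j\zeta_R(x)a_j(y)$ for any $R\ge\Lambda^2$. By Step 1, we may give the first field the time profile $\sigma_R$. Its test function $f$ then satisfies $[f]_1\lesssim R^{j-n+1/2}\le R^{-1/2}$. By (2.5),
$$\|\mathcal K(F)\|\le\Lambda^CR^{-1/2}+R^C\epsilon^\kappa .$$
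This proves (ii), the second case being symmetric.

**Step 3: concentration on the diagonal.** Let $F=h_1\otimes h_2-h_2\otimes h_1$ and $\partial=\partial_x+\partial_y$. Let $I_x,I_y$ denote integration in $x$, respectively $y$, starting from the diagonal. Put
$$F^\sharp=I_x^nI_y^n\partial_x^n\partial_y^nF .$$
The function $\partial_x^n\partial_y^nF$ is antisymmetric. Hence $F^\sharp$, and every $\partial^lF^\sharp$, vanishes to order $2n+1$ on the diagonal.

Moreover $\partial_x^n\partial_y^n(F-F^\sharp)=0$. So each term in the binomial expansion of $\partial^{2n}(F-F^\sharp)$ is killed by $\partial_x^n$ or by $\partial_y^n$. After multiplication by $\zeta(x-y)$ these terms are compactly supported, and (ii) applies to them.

For $r\le\Lambda^{-2}$ put $F_l=\zeta_r(x-y)\,\partial^lF^\sharp$ and $\xi_l=B_r(F_l)\Omega$. Then (i), (ii) and Step 1 give
$$\|\mathcal K(\partial^{2n}F)-\xi_{2n}\|\le r^{-C}\epsilon^\kappa .$$

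**Step 4: positivity of the energy.** Let $l\le2n+1$. Cut $F_l$ into $O(\Lambda/r)$ real pieces of diameter $O(r)$. Each piece is smooth on the scale $r$ and has height at most $\Lambda^Cr^{2n+1}$.

A chiral field with time profile $\sigma_r$, and space profile of unit height on the scale $r$, has $[f]_{1/r}\lesssim r^{1/2-n}$. By (2.5) with $E=1/r$, each piece contributes at most $\Lambda^Cr$ to $\|\xi_l\|$. The corresponding operators are anti-self-adjoint, and each commutes with all but $O(1)$ of the others. Therefore
$$2|\operatorname{Im}\langle\xi_l,\xi_{l+1}\rangle|=|\omega([B_r(F_l),B_r(F_{l+1})])|\le\Lambda^Cr\qquad(l\le2n).$$

By (3.1) and Step 1, $\|iH\xi_l-u_\alpha\xi_{l+1}\|\le r^{-C}\epsilon^\kappa$. Hence $\langle\xi_l,H\xi_l\rangle\le\Lambda^Cr+r^{-C}\epsilon^\kappa$ for $l\le 2n$. Since $H\ge0$, Cauchy–Schwarz gives
$$|u_\alpha|\,\|\xi_{2n}\|^2\le|\langle\xi_{2n},H\xi_{2n-1}\rangle|+r^{-C}\epsilon^\kappa\le\Lambda^Cr+r^{-C}\epsilon^\kappa .$$
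Thus $\mathcal K(\partial^{2n}F)\approx0$.

By lattice translation invariance, this holds uniformly for all diagonal translates $F^z$, $z\in\mathbb R$. So the function $z\mapsto\mathcal K(F^z)$ is bounded by $\Lambda^C$, and its $2n$-th derivative is $\approx0$. By the Landau–Kolmogorov inequality its first derivative is $\approx0$. Integrate in $z$. ∎

## 4. Transferring relations to excited states

Fix $s=\ell^{-14}$. Call $Y_\alpha(\sigma_r,h)$ *thin* if $s/\ell\le r\le s$.

**Lemma 9.** *Let $M=Y_1\cdots Y_m$, $m\le\ell$, be a product of thin fields with space profiles in $\mathcal T(\ell^2)$, and let $x_0\in\mathbb R$. There is a signed sum $B$ of at most $(2\ell)^m$ products of $m$ thin fields such that*
$$\|(M-B)\Omega\|\le\ell^{Cm}\epsilon^\kappa .$$
*The space profiles in $B$ lie in $\mathcal T(\ell^C)$ and are supported in $\{|x|\le10m\ell^2,\ |x-x_0|\ge\ell^{-12}\}$.*

*Proof.* We induct on $m$, for all $M$ and $x_0$ simultaneously. Let $e_m$ bound the error, with $e_0=0$. Every profile in $B$ will be a translate either of an original profile or of its modification by Lemma 7. So the class $\mathcal T(\ell^C)$ does not deteriorate.

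By Lemma 7, $Y_m\Omega\approx\tilde Y\Omega$, where $\tilde Y$ is thin and has a hole at $x_0$. By (2.8), up to an error $\ell^{Cm}\epsilon^\kappa$ the vector $M\Omega$ equals
$$\tilde Y\,Y_1\cdots Y_{m-1}\Omega+\sum_{i<m}Y_1\cdots Y_{i-1}[Y_i,\tilde Y]M_i\Omega,\qquad M_i=Y_{i+1}\cdots Y_{m-1}.$$

Let $z=\pm(10m-5)\ell^2$, with sign opposite to that of $x_0$, and put $Z_i=[Y_i^z,\tilde Y^z]$. Cut both space profiles into pieces of length $O(s)$. By locality, $[Y_i,\tilde Y]-Z_i$ is a sum of at most $\ell^C$ terms $A$. Each $A$ is a commutator supported in an interval of length $O(s)$, minus its translate by $z$. By Proposition 8, $A\Omega\approx0$.

For each such $A$, apply the induction hypothesis to $M_i$, with the hole at that interval. The resulting polynomial $B_A$ avoids both the interval and its translate, so it commutes with $A$. Therefore
$$AM_i\Omega=A(M_i-B_A)\Omega+B_AA\Omega,$$
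and (2.8) gives
$$\|AM_i\Omega\|\le\ell^Ce_{m-1-i}+\ell^{Cm}\epsilon^\kappa .$$

We may thus replace $[Y_i,\tilde Y]$ by $Z_i$, which commutes with all the $Y_j$. This leaves
$$\tilde Y\,Y_1\cdots Y_{m-1}\Omega+\sum_{i<m}Z_i\,Y_1\cdots Y_{i-1}M_i\Omega .$$
Apply the induction hypothesis, with the hole at $x_0$, to the products to the right of $\tilde Y$ and of $Z_i$. This defines $B$, with the stated supports and number of terms. By (2.8), the errors satisfy
$$e_m\le\ell^{Cm}\epsilon^\kappa+\sum_{j=1}^m\ell^{Cj}e_{m-j},$$
with $C$ independent of $m$. Hence $e_m\le(2\ell^C)^m\epsilon^\kappa$. ∎

**Time profiles in long products.** Allow the time profiles $\sigma_r(\cdot-t_0)$ that have $s/\ell\le r\le1$ and are supported in $[-1,1]$. Let the space profiles lie in $\mathcal T(\ell)$, and let $m\le\ell$. Then
$$Y_1\cdots Y_m\Omega\ \text{ is independent of the time profiles, up to an error }\ell^{Cm}\epsilon^\kappa.\tag{4.1}$$

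By induction and (2.8), this holds for the profiles of $Y_2,\dots,Y_m$. A change in the profile of $Y_1$ is a sum of at most $\ell^C$ operators $J(Pv)$. Each $v$ is supported within $O(s)$ of a point $(t_0,x_0)$ with $|t_0|\le1-s$. For each such term, give $Y_2,\dots,Y_m$ the time profile $\sigma_s(\cdot-t_0)$. Lemma 9, translated in time, replaces their product by a polynomial that commutes with $J(Pv)$. Since $J(Pv)\Omega\approx0$, the errors obey $e_m\le\ell^Ce_{m-1}+\ell^{Cm}\epsilon^\kappa$. This proves (4.1).

**Proposition 10.** *There is $c_1>0$, and for each $\kappa_0>0$ there is $\kappa_1>0$, with the following property. Let $W=e^{-iX_1}\cdots e^{-iX_{20}}$, where each $X_i$ is a sum of $N$ thin fields with real space profiles in $\mathcal T(\ell^{c_1})$. Let $A$ be supported in $I\cup\{|x|\ge\ell^4\}$, where $I$ is an interval of length at most $\ell s$, and let $\|A\|\le1$. Then*
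$$\|A\Omega\|\le\epsilon^{\kappa_0}\quad\Longrightarrow\quad\|AW\Omega\|\le\epsilon^{\kappa_1}.$$

*Proof.* Let $m=\lfloor b\ell/\log\ell\rfloor$ with $b>0$ small, so that $\ell^{Cm}\le\epsilon^{-Cb}$.

For self-adjoint $X$, the Taylor remainder of order $j$ of $e^{-iX}\xi$ has norm at most $\|X^j\xi\|/j!$. Expand the exponentials in $W\Omega$ from right to left, keeping total degree less than $m$. The error is at most
$$\frac{20^m}{m!}\max\|X_{i_1}\cdots X_{i_m}\Omega\| .$$
By (4.1), we may estimate this norm with all time profiles equal to $\sigma_1$. The test functions then lie in $\mathcal T(\ell^{Cc_1})$. For small $c_1$, (2.7) bounds the norm by $(\ell^{1/10}m^{3/4})^m$. So the Taylor error is at most
$$\ell^{-m/10}+\ell^{Cm}\epsilon^\kappa\le\epsilon^{b/20}+\epsilon^{\kappa-Cb}.$$

By Lemma 9, the Taylor polynomial applied to $\Omega$ is within $\epsilon^{\kappa-Cb}$ of a vector $B\Omega$, where $B$ commutes with $A^*A$. By (2.7),
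$$\|AB\Omega\|^2=\langle B^*B\Omega,A^*A\Omega\rangle\le\epsilon^{\kappa_0-Cb}.$$
Choose $b$ small in terms of $N$ and $\kappa_0$. ∎

## 5. A priori bounds for the driven state

In rescaled time, the state solves
$$i\partial_t\psi=\big(H+g(t/a)\rho_0(\mu)\big)\psi,\qquad\psi(-\infty)=\Omega .$$
Let $\chi_\nu(t,x)$ be the responses at time $t$. Let $\nabla$ be $\theta^{-1}$ times the backward difference in $x$, and put $\|\chi\|_2^2=\theta\sum_x|\chi(x)|^2$. Then $\partial_t\chi_0=-\nabla\chi_1$, and the same holds for the Kubo terms.

**Lemma 11.** *For $a\ge1$, $t\le0$ and real Schwartz $h$,*
$$\|K^{1/2}\psi(t)\|\lesssim a^C,\qquad\|\rho_0(h)\psi(t)\|\lesssim a^C\big(\|\rho_0(h)\Omega\|+\|h'\|_2\big).\tag{5.1}$$
*For $i+j\le3$,*
$$\|\partial_t^i\nabla^j\chi_1(t)\|_2+\|\partial_t^i\nabla^j\chi_1^{\rm lin}(t)\|_2\lesssim a^Ce^{ct/a}.\tag{5.2}$$

*Proof.* Replace $\mu$ by $\mu_{y,w}=w\mu(\cdot-y)$, where $y\in\mathbb R$ and $0\le w\le1$. Let $\partial^{\mathbf b}$ denote derivatives in $(t,y,w)$. Put
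$$\Gamma(t)=\int_{-\infty}^tg(t'/a)\,dt',\qquad U=e^{i\Gamma\rho_0(\mu_{y,w})},\qquad V=UHU^*-H,\qquad V_h=UJ_0(h)U^*-J_0(h).$$
Then $\varphi=U\psi$ solves $i\dot\varphi=(H+V)\varphi$.

Differentiate the expansion behind (2.6) term by term. This shows that $V+\Gamma J_0(\mu_{y,w}')$ and $V_h/\|h\|_2$, together with their derivatives of order at most $5$, have norm $\lesssim a^Ce^{ct/a}$. Put $\|\xi\|_\pm=\|(H+E)^{\pm1/2}\xi\|$ and fix a small constant $\epsilon_0$. By (2.3), we can choose $1\le E\lesssim a^C$ such that
$$\|(\partial^{\mathbf b}V)\xi\|_-\le v(t)\|\xi\|_+\quad(|\mathbf b|\le5),\qquad v(t)=\epsilon_0a^{-1}e^{ct/a}.$$

*An energy estimate.* Suppose that a finite tuple $\xi$ vanishes at $-\infty$ and solves $i\dot\xi=(H+V)\xi+F$, where
$$\|F\|_-\lesssim Mv,\qquad\|\dot F\|_-\lesssim v\,(M+\|\xi\|_+).$$
Direct differentiation gives
$$\frac d{dt}\Big(\langle\xi,(H+E+V)\xi\rangle+2\operatorname{Re}\langle\xi,F\rangle\Big)=\langle\xi,\dot V\xi\rangle+2\operatorname{Re}\langle\xi,\dot F\rangle+2E\operatorname{Im}\langle\xi,F\rangle .$$
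Integrate, and put $Q(t)=\sup_{t'\le t}\|\xi(t')\|_+$. We get $Q^2\lesssim\epsilon_0Q^2+EMe^{ct/a}Q$. For small $\epsilon_0$ this gives
$$\|\xi(t)\|_+\lesssim EMe^{ct/a}.\tag{5.3}$$
In the applications below, finiteness and vanishing at $-\infty$ follow from the Dyson series at fixed $\theta$.

*Derivatives of $\varphi$.* Apply (5.3) to the tuple $(\partial^{\mathbf b}(\varphi-\Omega))_{|\mathbf b|=j}$, successively for $j=0,\dots,4$. The source $F$ consists of derivatives of $V$ applied to $\Omega$ and to derivatives of lower order. Its time derivative involves derivatives of order at most $j$. Hence
$$\|\partial^{\mathbf b}(\varphi-\Omega)\|_+\lesssim a^Ce^{ct/a}\qquad(|\mathbf b|\le4).$$
Together with (2.6) for $U^*HU$, this gives the first bound in (5.1).

Next, $\langle\psi,J_0(h)\psi\rangle=\langle\varphi,(J_0(h)+V_h)\varphi\rangle$ and $\omega(J_0(h))=0$. By (2.3), the derivatives of order at most $4$ of this expectation are $\lesssim a^Ce^{ct/a}\|h\|_2$. A shift of $y$ by $\theta$ is a lattice translation, and the Kubo term is $\partial_w|_{w=0}$. Duality in $h$ now gives (5.2).

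*The density.* Apply (5.3) to $\xi=\rho_0(h)(\varphi-\Omega)$. Its source is
$$F=iJ_0(h')(\varphi-\Omega)+iV_{h'}\varphi+V\rho_0(h)\Omega .$$
The double commutator identity gives $\|H^{1/2}\rho_0(h)\Omega\|\lesssim\|h'\|_2$. So we may take $M\lesssim a^C(\|\rho_0(h)\Omega\|+\|h'\|_2)$. Since $U$ commutes with $\rho_0(h)$, this proves the second bound in (5.1). ∎

## 6. Proof of Theorem 1

### 6.1 Reduction

Put $\epsilon=\epsilon(\theta)^{1/2}$. Let $\varsigma>0$ be small, to be chosen last in terms of $N$. The exponents $C,\kappa$ below do not depend on it. Let $D$ be a power of $2$ within a factor $2$ of $\epsilon^{-\varsigma}$, and put $D_1=D^\varsigma$ and $T=D_1^\varsigma$. With $\Delta_\nu=\chi_\nu-\chi_\nu^{\rm lin}$, we will prove
$$\sup_{t\le0}\|\Delta_0(t)\|_\infty\lesssim a^CT^{-1/2}.\tag{6.1}$$

This suffices. By (5.2), the continuity equation and the discrete Sobolev inequality,
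$$\|\Delta_0\|_\infty+\|\nabla\Delta_0\|_\infty+\|\partial_t^2\Delta_0\|_\infty+\|\Delta_1\|_2\lesssim a^C.\tag{6.2}$$
Interpolating in $t$ between (6.1) and (6.2) gives $\|\nabla\Delta_1\|_\infty=\|\partial_t\Delta_0\|_\infty\lesssim a^CT^{-1/4}$. Also $\|\Delta_1\|_\infty^3\lesssim\|\Delta_1\|_2^2\|\nabla\Delta_1\|_\infty$. Lemma 4 then gives the theorem.

By (6.2), we may assume that $\epsilon$ is small and $a\le T^{1/2}$. We write $\simeq$ for equality up to $D^C\epsilon^\kappa$. For small $\varsigma$, this error is below $D^{-1}$.

Fix the observation point $x_0\in\theta\mathbb Z$, and let $z=\pm D^2$ have the opposite sign. Call $\{|x-z|\le D^{3/2}\}$ the *far zone*.

We will use the following truncation bound. Suppose that $\Phi^{(n)}=\phi$ is Schwartz, and let $M=\|\phi\|_*+\sum_{l<n}|\Phi^{(l)}(0)|$. On each half-line, $\Phi$ is a polynomial of degree less than $n$ plus a rapidly decaying function. Hence $e_R=\phi-(\zeta_R\Phi)^{(n)}$ satisfies $\|e_R^{(l)}\|_1\lesssim MR^{-l}$ for $l\le3$ and $R\ge1$. Consequently
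$$\mathfrak m(e_R)+\mathfrak m(e_R')+\|e_R'\|_2\lesssim MR^{-1/2}.\tag{6.3}$$

### 6.2 The trial state

Put $\gamma(t)=g(t/a)\zeta(2t/T)$. This function vanishes for $t\le-T$ and satisfies
$$|\gamma^{(l)}(t)|\le C_0^{l+1}l!^{3/2}\langle t\rangle^{-l},\qquad\int_{-\infty}^0|g(t/a)-\gamma(t)|\,dt\le\epsilon .$$
For a function $h$ and $t\le0$, define
$$\phi_\alpha[h](t,x)=\int_0^\infty\gamma(t-t')\,h(x-u_\alpha t')\,dt',\qquad\text{so that}\quad\partial_\alpha\phi_\alpha[h]=\gamma h .$$

Let $r_0=\ell^{c_1/2}$. On each half-line take the $n$-fold primitive of $\mu$ that decays at infinity. Multiply it by $1-\zeta_{r_0}$ and call the result $\mu_2$. Then $\mu_1=\mu-\mu_2^{(n)}$ is supported in $|x|\le2r_0$. Admissibility, with $m$ large, gives
$$\|\mu_1^{(l)}\|_1\le C_0^{l+1}l!^{3/2},\qquad\|\mu_2^{(l)}\|_1\le C_0^{l+1}l!^{3/2}s^n .$$

With $I=\int_0^x$, put
$$\Phi^{\rm c}_\alpha=I^n\phi_\alpha[\mu_1],\qquad\Phi^{\rm f}_\alpha=\phi_\alpha[\mu_2],\qquad\Phi_\alpha=\Phi_\alpha^{\rm c}+\Phi_\alpha^{\rm f}.$$
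Then $\partial_x^n\Phi_\alpha=\phi_\alpha[\mu]$. Uniformly in $a$ and $t\le0$,
$$|\partial_x^l\Phi^{\rm c}_\alpha|\le(C_0r_0)^{l+1}l!^{3/2}\langle x\rangle^{n-l},\qquad|\partial_x^l\Phi^{\rm f}_\alpha|\le C_0^{l+1}l!^{3/2}s^n.\tag{6.4}$$
Indeed, $|\phi_\alpha[h]|\lesssim\|h\|_1$ because $u_\alpha\ne0$. This gives the second bound, and it gives the first when $|x|\le4r_0$ or $l\le n$. In the remaining case, substitute $y=x-u_\alpha t'$ and put the derivatives on $\gamma$, whose argument has modulus $\gtrsim|x|$.

We now define two families of self-adjoint operators, called *gates*.

- The *coarse gates* are $\sum_\alpha Y_\alpha(\sigma_{2^js},w_j\Phi_\alpha^{\rm c})$ for $0\le j\le\log_2D$. Here $w_0=\zeta$ and $w_j=\zeta_{2^j}-\zeta_{2^{j-1}}$ for $j\ge1$.
- The *fine gates* are $\sum_\alpha Y_\alpha(\sigma_{s^2},\varpi(\cdot/s-j)\,\zeta_D\Phi_\alpha^{\rm f})$ for $j\in\mathbb Z$. Here $\varpi$ is supported in $[-1,1]$ and $\sum_j\varpi(\cdot-j)=1$.

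Within a family, gates whose indices differ by at least $3$ commute. List the nonzero gates as $X_1,X_2,\dots$, with the fine ones first, and with each family grouped by $j\bmod3$. Put
$$W(t)=e^{-iX_1}e^{-iX_2}\cdots,\qquad\Psi(t)=W(t)\Omega,\qquad X=\sum_kX_k .$$
Thus $W$ is a product of two circuits of depth three, and the coarse circuit acts first. The data of $X$ are $\partial_x^n(\zeta_D\Phi_\alpha)$. A *tail* is a product $W'=e^{-i\vartheta X_k}e^{-iX_{k+1}}\cdots$ with $0\le\vartheta\le1$.

Every tail satisfies
$$\|K^4W'\Omega\|\le T^C.\tag{6.5}$$
To prove this, write $X_k=J(f_k)$ and $b_k=\sum_{l\le5}\|\partial_t^lf_k\|_{1,2}$. The relevant Schwartz norms of $\Phi^{\rm f}_\alpha$ are at most $T^C$. For $|x|\ge C_0T$, the function $\Phi^{\rm c}_\alpha$ is on each side a polynomial of degree less than $n$, with coefficients at most $T^C$. So the $j$-th coarse gate has $b_k\le T^C2^{-j/2}$, and $\sum_kb_k\le T^C$.

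By (2.4), for unit vectors $\xi$,
$$\|[K^4,X_k]\xi\|\lesssim b_k\|K^{7/2}\xi\|\le b_k\|K^4\xi\|^{7/8}.$$
So each exponential increases $\|K^4\xi\|^{1/8}$ by $O(b_k)$, and (6.5) follows.

### 6.3 Relations on the trial state

Call an interval *short* for a tail $W'$ if its length is at most $\sqrt\ell\,s^2$. If $W'$ contains only coarse gates, also call it short if its length is at most $\sqrt\ell\,s\langle x\rangle$, where $x$ is its midpoint.

**Claim.** *Let $A$ be self-adjoint and supported in the union of a short interval and the far zone. If $A\Omega\simeq0$, then for every vector $\xi$,*
$$|\langle\xi,AW'\Omega\rangle|\le\epsilon^\kappa\big(\|\xi\|+\|A\xi\|\big).\tag{6.6}$$

*Proof.* Replace $A$ by a strictly supported self-adjoint approximant. For small $\varsigma$, we have $\|A\Omega\|\le\epsilon^{2\kappa_0}$, with $\kappa_0$ depending only on $N$. So the projection $\Pi=1(|A|>\epsilon^{\kappa_0})$ satisfies $\|\Pi\Omega\|\le\epsilon^{\kappa_0}$. It suffices to prove $\|\Pi W'\Omega\|\le\epsilon^\kappa$.

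Measuring space and time in units of $r$ replaces $\theta$ by $\theta/r$. It turns $Y_\alpha(\sigma_{rs},h)$ into $Y_\alpha(\sigma_s,r^{-n}h(r\,\cdot))$. By (2.1), $\epsilon(\theta/r)\le\epsilon$ for $s\le r\le D$. So Proposition 10 is available in all these units.

Write $W'=W_{\rm f}W_{\rm c}$, with fine and coarse factors, where possibly $W_{\rm f}=1$. In $\Pi'=W_{\rm f}^*\Pi W_{\rm f}$, all but at most $20$ neighbouring gates cancel. Use the unit $r=s$ and an origin near the interval. By (6.4), the remaining gates satisfy the hypotheses of Proposition 10. Hence $\|\Pi'\Omega\|\le\epsilon^{\kappa_1}$.

The conjugation enlarges the interval by $O(s)$, so the new interval is short for $W_{\rm c}$. In $W_{\rm c}^*\Pi'W_{\rm c}$, again at most $20$ neighbouring gates remain. Use the unit $r=2^j$, where $j$ is the largest of their indices. By (6.4), Proposition 10 applies a second time and gives $\|\Pi'W_{\rm c}\Omega\|\le\epsilon^\kappa$. ∎

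**Moving a field through the circuit.** Put $F_k=\dot X_k+i[H,X_k]$. By (3.1), this is a sum of real chiral fields located where $X_k$ is. Let $F$ and $W'$ be one of the following:

- $F=F_k$, and $W'$ is a tail starting at $k$;
- $F$ is a sum of $N$ chiral fields with time profile $\sigma_{s^2}$ and real space profiles that are translates of functions in $\mathcal T(D^C)$, and $W'=W$.

Then
$$FW'\Omega\simeq W'F\Omega+ZW'\Omega,\tag{6.7}$$
where $Z$ is self-adjoint and supported in the far zone. In the second case, $\omega(Z)\simeq-i\omega([F,X])$.

To prove this, apply Duhamel's formula to each exponential. It expresses $[F,W']\Omega$ as a sum of integrals of vectors $W''(-i)[F,X_l]W'''\Omega$, where $W'=W''W'''$ and $W'''$ is a tail starting at $l$.

Cut the space profiles into pieces of length $O(s^2)$ if $X_l$ is fine, and of length $O(2^js)$ if $X_l$ is the $j$-th coarse gate. A coarse $F_k$ never meets a fine gate here, and it commutes with the coarse gates whose index differs from its own by at least $3$. So $-i[F,X_l]$ is a sum of at most $D^C$ self-adjoint commutators, each supported in an interval that is short for $W'''$.

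Let $A$ be one of these commutators minus its translate by $z$. Proposition 8 gives $A\Omega\simeq0$. Take $\xi=AW'''\Omega$ in (6.6). By (2.4) and (6.5), $\|\xi\|+\|A\xi\|\le D^C$. Therefore $AW'''\Omega\simeq0$.

The translates commute with all gates. Their integrated sum is $Z$. This proves (6.7) and the formula for $\omega(Z)$.

**Replacing the density by chiral fields.** For $R\le D$ put
$$h^R=(\zeta_RI^nh)^{(n)},\qquad Y^R[h]=\sum_\alpha Y_\alpha(\sigma_{s^2},\zeta_RI^nh).$$
We use this for $h=\mu$, and for real $h$ with $h(\cdot+x_0)\in\mathcal T(T)$. In the latter case $\zeta_R$ and $I$ are centred at $x_0$. If $\tilde\psi$ is obtained from $\psi(t)$ by a unitary supported in the far zone, then
$$\langle\tilde\psi,(\rho_0(h^R)-Y^R[h])\Psi\rangle\simeq0.\tag{6.8}$$
Indeed, cut $\zeta_RI^nh$ into pieces $v$ of length $O(s^2)$. Each operator $A=\rho_0(v^{(n)})-\sum_\alpha Y_\alpha(\sigma_{s^2},v)$ has zero data, so $A\Omega\simeq0$ by Lemma 6. Also $\|A\tilde\psi\|=\|A\psi\|\le D^C$ by (5.1) and (2.4). Apply (6.6).

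### 6.4 Comparison with the true state

By Duhamel's formula,
$$(i\partial_t-H)\Psi=\sum_k\int_0^1e^{-iX_1}\cdots e^{-i(1-\vartheta)X_k}\,F_k\,e^{-i\vartheta X_k}e^{-iX_{k+1}}\cdots\Omega\,d\vartheta .$$
By (6.7), the right side is $\simeq W\sum_kF_k\Omega+Z_1\Psi$. Likewise, $Y^D[\mu]\Psi\simeq WY^D[\mu]\Omega+Z_2\Psi$.

The data of $\sum_kF_k$ are $\partial_\alpha\partial_x^n(\zeta_D\Phi_\alpha)$, and those of $\gamma Y^D[\mu]$ are $\gamma\mu^D$. By (6.3), both differ from $\gamma\mu$ by at most $T^CD^{-1/2}$ in $\mathfrak m$. Put $Z=Z_1-\gamma Z_2$. Lemma 6 gives
$$\big\|(i\partial_t-H-Z-\gamma Y^D[\mu])\Psi\big\|\le T^CD^{-1/2}.\tag{6.9}$$
For $t\le-T$ we have $\Psi=\Omega$ and $Z=0$, and the left side vanishes.

Define a unitary $\mathcal V$ by $i\dot{\mathcal V}=\tau_t(Z(t))\mathcal V$ and $\mathcal V(-T)=1$. Put $\tilde\psi=\tau_{-t}(\mathcal V)\psi$. The operator $Z$ is supported within $O(D)$ of $z$, and $T\le D$. So $\tau_{-t}(\mathcal V)$ is supported in the far zone and commutes with $\rho_0(\mu^D)$. Therefore
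$$\big(i\partial_t-H-Z-\gamma\rho_0(\mu^D)\big)\tilde\psi=\tau_{-t}(\mathcal V)\big(g(t/a)\rho_0(\mu)-\gamma\rho_0(\mu^D)\big)\psi .$$
By (5.1), (6.3) and Lemma 6, the norm of the right side has time integral at most $T^CD^{-1/2}$.

Now differentiate $\langle\tilde\psi,\Psi\rangle$. The terms with $H+Z$ cancel, and (6.8) and (6.9) control the rest. Hence $|1-\langle\tilde\psi,\Psi\rangle|\le T^CD^{-1/2}$. For small $\varsigma$,
$$\|\tilde\psi(t)-\Psi(t)\|\le D^{-1/5}\qquad(t\le0).\tag{6.10}$$

### 6.5 The response

Let $h=\sigma_{T^{-1/2}}(\cdot-x_0)$ and $Y=Y^{D_1}[h]$. Write $\sim$ for equality up to $T^CD_1^{-1/2}+D_1^CD^{-1/5}$. Then
$$\langle\psi,\rho_0(h)\psi\rangle\sim\langle\tilde\psi,\rho_0(h^{D_1})\tilde\psi\rangle\sim\langle\tilde\psi,\rho_0(h^{D_1})\Psi\rangle\sim\langle\tilde\psi,Y\Psi\rangle\sim\langle\Psi,Y\Psi\rangle\sim-i\omega([Y,X]).$$
The five steps use, in order:

1. (5.1), (6.3), Lemma 6, and the support of $\tau_{-t}(\mathcal V)$;
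2. (5.1) and (6.10);
3. (6.8);
4. (6.5) and (6.10);
5. (6.7), $\omega(Y)=0$, and the fact that $Z$ commutes with $W$.

By Lemma 6 and (6.3),
$$Y\Omega\sim\rho_0(h)\Omega,\qquad X\Omega\sim\int_{-\infty}^tg(t'/a)\,\tau_{t'-t}(\rho_0(\mu))\Omega\,dt' .$$
These vectors have norm at most $T^C$. Since $-i\omega([Y,X])=2\operatorname{Im}\langle Y\Omega,X\Omega\rangle$, we obtain
$$\langle\psi,\rho_0(h)\psi\rangle\sim-i\int_{-\infty}^tg(t'/a)\,\omega\big([\rho_0(h),\tau_{t'-t}(\rho_0(\mu))]\big)\,dt' .$$
The right side is Kubo's formula. For small $\varsigma$, we conclude that
$$\Big|\theta\sum_xh(\theta x)\Delta_0(t,x)\Big|\le T^{-1}.$$
By (6.2), this average differs from $\Delta_0(t,x_0/\theta)$ by $O(a^CT^{-1/2})$. This proves (6.1), and hence Theorem 1. ∎

## 7. Proofs of the corollaries

Let $\omega$ be any limit point of the Gibbs states as $L\to\infty$ and then $\beta\to\infty$. It is a translation-invariant ground state, with the chemical potential included in $\mathcal H$.

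At fixed $\theta,\eta$, the perturbation is integrable in time in operator norm. By the Lieb–Robinson bound, the finite-volume responses and Kubo functions converge to those of $\omega$ along the subsequence. The spectral measures $S_{\beta,L}$ converge weakly to $S$.

Let $G_{\beta,L}(p_0,k)$ be the Fourier transform of the connected Euclidean density correlation. By the Lehmann representation, at a positive Matsubara frequency it equals the finite-volume Kubo function. So it suffices to verify (K) and (Z) from Euclidean estimates, with constants independent of the limit point.

### 7.1 Proof of Corollary 2

We quote two facts from [PSS, Propositions 5.11 and 6.3, and Section 6.2]. They concern equilibrium only. They hold for $|\lambda|<\lambda_0$, where $\lambda_0$ does not involve the drive.

**(a)** $G_{\beta,L}$ is bounded near the origin, uniformly in large $\beta,L$.

**(b)** Its limit at $(\eta,k)$ is the sum of the entries of the matrix
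$$\mathsf K=(1-\mathsf b\mathsf\Lambda)\Big(1+\mathsf b\,\frac{\mathsf vk+i\eta}{\mathsf vk-i\eta}\,\mathsf\Lambda\Big)^{-1}\frac1{2\pi|\mathsf v|}\,\frac{\mathsf vk}{\mathsf vk-i\eta},$$
up to an error $O((\eta+|k|)^\gamma)$ with $\gamma>0$. Here $\mathsf v$ is the real, invertible diagonal matrix of renormalized velocities, $\mathsf b=(4\pi|\mathsf v|)^{-1}$, and $\mathsf\Lambda=O(\lambda)$ is real and symmetric.

Matrix multiplication gives
$$\mathsf K=k\,(\mathsf Uk-i\eta)^{-1}\frac{\operatorname{sgn}\mathsf v}{2\pi},\qquad\mathsf U=\mathsf v(1+\mathsf b\mathsf\Lambda)(1-\mathsf b\mathsf\Lambda)^{-1}.$$
Put $\mathsf B=\mathsf b^{1/2}\mathsf\Lambda\mathsf b^{1/2}$ and $\mathsf M=(1+\mathsf B)(1-\mathsf B)^{-1}$, which is positive definite for small $\lambda$. Then $\mathsf U$ is similar over the reals to the invertible symmetric matrix $\mathsf M^{1/2}\mathsf v\mathsf M^{1/2}$. Its spectral decomposition gives (K), with $\delta(r)=O(r^\gamma)$.

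For (Z), note that $G_{\beta,L}(0,k)$ integrates $S_{\beta,L}$ against the positive decreasing function $(1-\exp(-\beta e))/e$. If $\beta e_0\ge1$, this function is at least $1/(2e_0)$ on $|e|<e_0$. So (a) gives $S_{\beta,L}(|e|<e_0,\ |k|<k_0)\lesssim e_0$. This bound passes to $S$, because the set is open. Letting $e_0\to0$ gives (Z).

Theorem 1 now yields $\mathcal E\lesssim a^p\theta^{\kappa'}$ for some $\kappa'>0$. Take $\delta_0=\kappa'/(2p)$ and $\kappa=\kappa'/2$.

For $g=e^t$, Kubo's formula and the continuity equation give
$$\chi_0^{\rm lin}(x)=-\int\hat\mu(k)e^{i\theta kx}G(\eta,\theta k)\frac{dk}{2\pi},\qquad\chi_1^{\rm lin}(x)=\int\hat\mu(k)e^{i\theta kx}\frac{\eta\,G(\eta,\theta k)}{1-e^{-i\theta k}}\frac{dk}{2\pi}.$$
The $k$-marginal of $\Sigma$ vanishes, and that of $e\,d\Sigma$ is $O(k^2)\,dk$. Together with (K), this gives $|G(\eta,k)|\lesssim\min(1,k^2/\eta^2)$ near the origin. Hence
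$$|\chi_0^{\rm lin}(x)+\varkappa\mu(\theta x)|+|\chi_1^{\rm lin}(x)|\lesssim\theta^\gamma+a^{-1}\log(2a).$$
This proves the last assertion. ∎

### 7.2 Proof of Corollary 3

Under the stated conditions, Benfatto, Falco and Mastropietro [BFM2, Theorem 1.1] prove that
$$\lim_{\beta\to\infty}\lim_{L\to\infty}G_{\beta,L}(\eta,k)=\frac{\bar K}{\pi u}\,\frac{u^2k^2}{\eta^2+u^2k^2}+A(\eta,k).$$
Here $u,\bar K>0$, and $A$ is continuous and vanishes at the origin. This is (K), with velocities $\pm u$ and weights $\pm\bar K/2\pi$.

By [BFM1, Theorem 1.1], the limiting connected Euclidean density correlation $\Omega_C(x,\tau)$ tends to zero at large distance. Weak convergence of the spectral measures gives
$$S(\{e=0\})\le\int\exp(-\tau e)\,dS\le\Omega_C(0,\tau).$$
Letting $\tau\to\infty$ proves (Z). Apply Theorem 1 with $a_*(\theta)=(\theta+\delta(\sqrt\theta))^{-\kappa/(2p)}$. ∎
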